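\documentclass{amsart}
\usepackage{amsmath,amssymb,esint}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Sobolev embeddings without doubling]{Poincar\'e inequalities, lower ball growth and Sobolev embeddings without doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the doubling condition from the passage from Poincar\'e to Sobolev inequalities. On any metric measure space supporting a weak $(p,p)$-Poincar\'e inequality, the estimate $\mu(B(x,r))\ge br^{Q}$, $Q>p$, is equivalent to the Sobolev inequality for upper gradients. A lower estimate by an admissible growth function is likewise equivalent to the corresponding rearrangement oscillation inequalities.

We also determine the limits of this principle. It fails if only the $(q,p)$-Poincar\'e inequalities with $q<p$ are assumed. For an arbitrary lower growth function $v$, the Faber--Krahn inequality is governed by
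\[
v_{\gamma}(R)=\inf_{0<r\le R}v(r)\exp\bigl(\gamma\log^{2}(R/r)\bigr),
\]
and this is sharp up to the value of $\gamma$. Consequently, the Coulhon--Saloff-Coste inequality follows from our hypotheses exactly when the minorant $v$ is doubling. For exponential or faster growth, the best isoperimetric profile that can be guaranteed has the form $t\exp(-c\sqrt{\log t})$.
\end{abstract}
\maketitle

\section{Introduction}

Let $(\Omega,d,\mu)$ be a metric measure space, and let
\[
h_{\mu}(r):=\inf_{x\in\Omega}\mu(B(x,r))
\]
be its lower ball function. We ask when the estimate
\begin{equation}
h_{\mu}(r)\ge br^{Q},\qquad r>0,\label{eq:lower}
\end{equation}
gives the Sobolev inequality
\begin{equation}
\|f\|_{L^{p^{*}}}\le C\|g\|_{L^{p}},\qquad\frac1{p^{*}}=\frac1p-\frac1Q,\label{eq:sobolev}
\end{equation}
where $1\le p<Q$, $f$ vanishes at infinity and $g$ is a gradient of $f$.

For Haj\l asz gradients the answer is known. The lower bound is sufficient \cite{Ha} and necessary \cite{Go,AGH}, with no other hypothesis. J.~Mart\'{\i}n \cite{M} located this equivalence in the rearrangement oscillation $O(f,t)=f^{**}(t)-f^{*}(t)$. He proved that, for an admissible growth function $v$, the condition\footnote{We write $A\preceq B$, or $B\succeq A$, if $A\le CB$ with $C$ independent of the functions and variables involved.} $h_{\mu}\succeq v$ is equivalent to
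\begin{equation}
O(f,t)\preceq v^{-1}(t)\,(g^{p})^{**}(t)^{1/p}.\label{eq:osc}
\end{equation}
These results depend on the fact that a Haj\l asz gradient compares the values of $f$ at distant points directly.

For the gradient on a Riemannian manifold, or for upper gradients, \eqref{eq:lower} is still necessary \cite{Ca}, but it is not sufficient, since it does not exclude bottlenecks. One therefore adds a Poincar\'e inequality on balls. The classical theorems then assume, in addition, that $\mu$ is doubling. This is so in the work of Grigor'yan \cite{Gr}, Saloff-Coste \cite{SC1}, Coulhon and Saloff-Coste \cite{CSC}, and Haj\l asz and Koskela \cite{HK}, and in the symmetrization inequalities of Kali\v{s} and Milman \cite{KM}. The non-doubling results known to us replace it by other structure: a group action \cite{CSC}, a global pseudo-Poincar\'e inequality \cite{SC2}, Euclidean coverings \cite{OP}, or covering families with controlled overlap \cite{BK}. In the opposite direction, a Poincar\'e inequality with a normalized gain of integrability forces doubling, while one without gain does not; see \cite{AH,M2}.

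The aim of this paper is to show that no such structure is needed, and to find exactly what a Poincar\'e inequality and a lower bound for the measure imply by themselves. Our hypothesis is the weak $(p,p)$-Poincar\'e inequality in its unnormalized form,
\begin{equation}
\inf_{c\in\mathbb R}\int_{B(x,r)}|f-c|^{p}\,d\mu\le C_{P}\,r^{p}\int_{B(x,\sigma r)}g^{p}\,d\mu.\tag{$P_p$}\label{P}
\end{equation}
Under \eqref{P} alone we prove, for upper gradients, that
\[
h_{\mu}\succeq v\iff\eqref{eq:osc}\qquad\text{and}\qquad\eqref{eq:lower}\iff\eqref{eq:sobolev};
\]
see Theorems~\ref{thm:equivalence} and~\ref{thm:sobolev}. We also obtain the Lorentz target $L^{p^{*},p}$ and the Sobolev--Poincar\'e inequality on balls. In particular, a complete manifold satisfying $(P_{1})$ and \eqref{eq:lower} has the $Q$-dimensional isoperimetric inequality, and one satisfying $(P_{2})$ and \eqref{eq:lower}, with $Q>2$, has heat kernel bounded by $Ct^{-Q/2}$. The theorems apply to all $CD(K,\infty)$ spaces.

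For a doubling measure, the $(q,p)$-Poincar\'e inequalities with $1\le q\le p$ are equivalent to one another. Here the exponent matters. Theorem~\ref{thm:tree} gives a geodesic space that satisfies \eqref{eq:lower} and every $(q,p)$-Poincar\'e inequality with $q<p$, but has no Sobolev embedding into any $L^{\tilde p}$, $\tilde p>p$. Thus $q=p$ is the exact threshold.

We next allow an arbitrary lower bound $h_{\mu}\ge v$. On groups, Coulhon and Saloff-Coste \cite{CSC} proved the inequality
\begin{equation}
\|f\|_{L^{p}}\le K\,v^{-1}\bigl(K\mu\{f\ne0\}\bigr)\,\|g\|_{L^{p}},\label{eq:CSC}
\end{equation}
whatever the growth. Under \eqref{P} the correct statement is different. With $v_{\gamma}$ as in the abstract and $\gamma=p/(2\log2\sigma)$, we prove
\begin{equation}
4\mu\{f\ne0\}\le v_{\gamma}(R)\quad\Longrightarrow\quad\|f\|_{L^{p}}\le CR\,\|g\|_{L^{p}}.\label{eq:FKintro}
\end{equation}
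Corollary~\ref{cor:sharp} shows that this is sharp, up to $\gamma$ and multiplicative constants, for every $v$ such that $v(r)/r$ is nondecreasing. Among these functions, \eqref{eq:CSC} is a consequence of \eqref{P} and $h_{\mu}\ge v$ if and only if $v$ is doubling. Moreover, the gain from volume growth stops at the rate $\exp(c\log^{2}r)$. For exponential growth and $p=1$, \eqref{eq:CSC} would give the isoperimetric profile $t/\log t$, whereas the true bound has the form $t\exp(-c\sqrt{\log t})$.

The positive results rest on a covering lemma. We stop the measure $|f|^{p}\,d\mu$ at a fixed sequence of thresholds, so that the selected balls are doubling for this measure, with constants that may grow as the radius decreases. The factor $r^{p}$ in \eqref{P} pays for that growth. The lower bound for $\mu$ shows that $f$ vanishes on half of sufficiently many selected balls. Selecting radii by comparison with a gauge is a familiar device, used in Gustin's boxing inequality \cite{Gu} and in non-doubling harmonic analysis \cite{To}. We also use Maz'ya's truncation method, which was combined with oscillations in \cite{MMP}, and Laakso's identification of strands \cite{La}.

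Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:covering} contains the covering lemma and the proof of \eqref{eq:FKintro}. Section~\ref{sec:symm} derives the symmetrization inequalities and their converses, and Section~\ref{sec:embeddings} the Sobolev embeddings and their geometric consequences. The two examples are constructed in Section~\ref{sec:sharp}.

\section{Preliminaries and background}\label{sec:prelim}

A metric measure space is a separable metric space $(\Omega,d)$ with a Borel measure $\mu$ that is positive and finite on balls. Balls are open, and $\lambda B(x,r):=B(x,\lambda r)$. We do not assume that $\Omega$ is complete or geodesic. Throughout, $1\le p<\infty$.

\subsection{Rearrangements}

For a Borel function $f$ and $t>0$, put
\[
f^{*}(t)=\inf\{\lambda\ge0:\mu\{|f|>\lambda\}\le t\},\qquad f^{**}(t)=\frac1t\int_{0}^{t}f^{*}(s)\,ds.
\]
We shall use the following standard facts \cite{BS}:
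\[
\mu\{|f|>f^{*}(t)\}\le t,\qquad\int_{E}|f|\,d\mu\le\int_{0}^{\mu(E)}f^{*}(s)\,ds,\qquad\frac{d}{dt}f^{**}(t)=-\frac{O(f,t)}{t}.
\]
The last identity holds almost everywhere when $f^{**}$ is finite. Functions on $(0,\infty)$ are rearranged with respect to Lebesgue measure, and $\psi\mapsto\int_{0}^{t}\psi^{*}$ is subadditive. The Lorentz quasi-norm is $\|f\|_{L^{q,p}}=\|t^{1/q-1/p}f^{*}(t)\|_{L^{p}(0,\infty)}$.

We denote by $\mathcal S$ the class of continuous $f:\Omega\to\mathbb R$ with $f^{*}(t)<\infty$ for all $t>0$.

\subsection{Growth functions}

A \emph{growth function} is a nondecreasing function $v:(0,\infty)\to(0,\infty)$. It is \emph{doubling} if $v(2r)\preceq v(r)$. It is \emph{admissible} if it is a bijection and, for some $0<Q_{0}\le Q<\infty$,
\[
\lambda^{Q}v(r)\preceq v(\lambda r)\preceq\lambda^{Q_{0}}v(r),\qquad r>0,\quad0<\lambda\le1.
\]
Up to equivalence, this is the class $\mathcal A_{0}$ of \cite{M}. In that case $v^{-1}$ is doubling and
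\begin{equation}
v^{-1}(\lambda t)\preceq\lambda^{1/Q}v^{-1}(t),\qquad t>0,\quad0<\lambda\le1.\label{eq:inverse}
\end{equation}

For any growth function and any $\gamma>0$, define
\[
v_{\gamma}(R):=\inf_{0<\lambda\le1}v(\lambda R)\exp(\gamma\log^{2}\lambda).
\]
This function is nondecreasing, and $v_{\gamma}\le v$.

\begin{lemma}\label{lem:reg}
Let $v$ be a growth function.
\begin{enumerate}
\item[(i)] If $v(\lambda r)\ge c\lambda^{Q}v(r)$ for $r>0$ and $0<\lambda\le1$, then $v_{\gamma}\ge ce^{-Q^{2}/(4\gamma)}v$.
\item[(ii)] If $v(r)\ge cr^{Q}$ for $r\le1$ and $v(r)\ge c\exp(\beta\log^{2}r)$ for $r\ge1$, where $\beta>0$, then
\[
ce^{-Q^{2}/(4\gamma)}\exp\Bigl(\frac{\beta\gamma}{\beta+\gamma}\log^{2}R\Bigr)\le v_{\gamma}(R)\le v(1)\exp(\gamma\log^{2}R),\qquad R\ge1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) follows from $\gamma a^{2}-Qa\ge-Q^{2}/(4\gamma)$. For (ii), write $L=\log R$ and $\lambda R=e^{a}$. If $a\ge0$, then $\beta a^{2}+\gamma(L-a)^{2}\ge\beta\gamma L^{2}/(\beta+\gamma)$. If $a<0$, then $Qa+\gamma(L-a)^{2}\ge\gamma L^{2}-Q^{2}/(4\gamma)$. The upper estimate is obtained by taking $\lambda=1/R$.
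\end{proof}

\subsection{Upper gradients and Poincar\'e inequalities}

A Borel function $g\ge0$ is an \emph{upper gradient} of $f$ if $|f(x)-f(y)|$ is at most the integral of $g$ along every rectifiable curve joining $x$ to $y$; see \cite{HKST}. The letter $g$ will always denote an upper gradient of $f$. If $f$ is continuous and $0\le a<a'\le\infty$, then
\begin{equation}
g\chi_{\{a<|f|<a'\}}\ \text{ is an upper gradient of }\ \min\{(|f|-a)_{+},a'-a\}.\label{eq:trunc}
\end{equation}
Indeed, if the truncation takes different values at the ends of a curve, there is a subcurve with the same end values in whose interior $a<|f|<a'$.

We say that $\Omega$ \emph{supports} \eqref{P} if there are $C_{P}>0$ and $\sigma\ge1$ such that \eqref{P} holds for all balls, all continuous $f$ and all upper gradients $g$ of $f$. We shall also consider \eqref{P} restricted to radii $r\le R_{0}$. The usual $(q,p)$-Poincar\'e inequality is
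\begin{equation}
\inf_{c\in\mathbb R}\Bigl(\fint_{B(x,r)}|f-c|^{q}\,d\mu\Bigr)^{1/q}\le Cr\Bigl(\fint_{B(x,\sigma r)}g^{p}\,d\mu\Bigr)^{1/p}.\label{eq:qp}
\end{equation}
For $q\ge p$ it implies \eqref{P}. If $\mu$ is doubling, the case $q=1$ already does so \cite[Theorem~5.1]{HK}.

\section{A covering lemma and the Faber--Krahn inequality}\label{sec:covering}

Fix $\sigma\ge1$ and $\theta>0$, and set
\[
A:=2\sigma,\qquad\gamma:=\frac{\theta}{2\log A}.
\]
We consider Borel sets $F$ with $0<\mu(F)<\infty$ and radii $R>0$ such that
\begin{equation}
\mu(B(x,r))\ge4\mu(F)\exp\bigl(-\gamma\log^{2}(R/r)\bigr),\qquad x\in F,\quad0<r\le R.\label{eq:small}
\end{equation}

\begin{lemma}\label{lem:covering}
Assume \eqref{eq:small}, and let $\nu$ be a finite Borel measure concentrated on $F$. Then there is an at most countable family of balls $B_{i}=B(x_{i},\rho_{i})$, with $x_{i}\in F$ and $\rho_{i}\le R$, such that the balls $\sigma B_{i}$ are pairwise disjoint,
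\[
\mu(F\cap B_{i})\le\frac12\mu(B_{i})\quad\text{for all }i,\qquad\text{and}\qquad\nu(\Omega)\le2A^{\theta}\sum_{i}\Bigl(\frac R{\rho_{i}}\Bigr)^{\theta}\nu(B_{i}).
\]
\end{lemma}

\begin{proof}
We may assume that $\nu(\Omega)=1$. For $j\ge0$, let
\[
r_{j}:=A^{-j}R,\qquad m_{j}:=A^{-\theta j(j+1)/2}.
\]
By \eqref{eq:small} and the choice of $\gamma$,
\begin{equation}
\mu(B(x,r_{j}))\ge4\mu(F)A^{-\theta j^{2}/2}=4\mu(F)A^{\theta j/2}m_{j},\qquad x\in F.\label{eq:gauge}
\end{equation}

We first show that the Borel set
\[
Z:=\{x\in F:\nu(B(x,r_{j}))\le m_{j+1}\text{ for all }j\ge0\}
\]
is $\nu$-null. Fix a ball $B(o,\rho)$ and take a maximal $r_{j}$-separated subset of $Z\cap B(o,\rho)$. The balls of radius $r_{j+1}\le r_{j}/2$ centered at its points are disjoint and lie in $B(o,\rho+R)$, so \eqref{eq:gauge} bounds their number. The balls of radius $r_{j}$ with the same centers cover $Z\cap B(o,\rho)$, and each has $\nu$-measure at most $m_{j+1}$. Hence
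\[
\nu(Z\cap B(o,\rho))\le\frac{\mu(B(o,\rho+R))}{4\mu(F)}A^{-\theta(j+1)/2}\longrightarrow0\qquad(j\to\infty).
\]

For $x\in F\setminus Z$, let $j(x)$ be the least $j\ge0$ with $\nu(B(x,r_{j}))>m_{j+1}$. For $j=j(x)$ we have
\begin{equation}
\nu(B(x,Ar_{j}))\le m_{j}=A^{\theta(j+1)}m_{j+1}\le A^{\theta}\Bigl(\frac R{r_{j}}\Bigr)^{\theta}\nu(B(x,r_{j})).\label{eq:stop}
\end{equation}
The first inequality follows from minimality if $j\ge1$, and from $m_{0}=1$ if $j=0$.

Successively for $j=0,1,2,\dots$, choose a maximal set of points with $j(x)=j$ whose balls $B(x,\sigma r_{j})$ are disjoint from one another and from those already chosen. By separability we obtain at most countably many points $x_{i}$. Write $j_{i}=j(x_{i})$, $\rho_{i}=r_{j_{i}}$ and $B_{i}=B(x_{i},\rho_{i})$. For every $x\in F\setminus Z$, the ball $B(x,\sigma r_{j(x)})$ meets some $\sigma B_{i}$ with $\rho_{i}\ge r_{j(x)}$, and then $x\in AB_{i}$. Therefore
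\[
1\le\sum_{i}\nu(AB_{i})\le\sum_{i}m_{j_{i}}.
\]

Call $i$ bad if $\mu(F\cap B_{i})>\mu(B_{i})/2$. For such an index, \eqref{eq:gauge} gives $\mu(F\cap B_{i})\ge2\mu(F)m_{j_{i}}$. Since the balls are disjoint,
\[
\sum_{i\text{ bad}}m_{j_{i}}\le\frac12.
\]
The sum of $m_{j_{i}}$ over the remaining indices is thus at least $1/2$. We discard the bad balls and apply the last inequality in \eqref{eq:stop}.
\end{proof}

The next result concerns a single function and an arbitrary energy measure.

\begin{theorem}\label{thm:core}
Let $f$ be a real Borel function such that $F=\{f\ne0\}$ satisfies \eqref{eq:small}. Let $\Gamma$ be a Borel measure such that
\[
\inf_{c\in\mathbb R}\int_{B(x,r)}|f-c|^{p}\,d\mu\le r^{\theta}\,\Gamma(B(x,\sigma r)),\qquad x\in F,\quad0<r\le R.
\]
Then
\[
\int_{\Omega}|f|^{p}\,d\mu\le2\cdot3^{p}(2\sigma R)^{\theta}\,\Gamma(\Omega).
\]
\end{theorem}

\begin{proof}
The hypotheses are preserved if $f$ is replaced by $\min\{|f|,N\}$. By monotone convergence we may therefore assume that $d\nu=|f|^{p}\,d\mu$ is finite. Take the balls given by Lemma~\ref{lem:covering}. Since $f$ vanishes on at least half of $B_{i}$, every $c\in\mathbb R$ satisfies $|c|^{p}\mu(B_{i})\le2\int_{B_{i}}|f-c|^{p}\,d\mu$. Hence
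\[
\|f\|_{L^{p}(B_{i})}\le3\inf_{c}\|f-c\|_{L^{p}(B_{i})},
\]
so that $\nu(B_{i})\le3^{p}\rho_{i}^{\theta}\Gamma(\sigma B_{i})$. It follows that
\[
\nu(\Omega)\le2\cdot3^{p}(AR)^{\theta}\sum_{i}\Gamma(\sigma B_{i})\le2\cdot3^{p}(AR)^{\theta}\Gamma(\Omega).\qedhere
\]
\end{proof}

Taking $\theta=p$ and $d\Gamma=C_{P}g^{p}\,d\mu$, we obtain \eqref{eq:FKintro}. From now on,
\[
\gamma:=\frac{p}{2\log(2\sigma)},\qquad C_{1}:=6\sigma(2C_{P})^{1/p}.
\]

\begin{corollary}\label{cor:FK}
Let $\Omega$ support \eqref{P}, and let $h_{\mu}\ge v$ for a growth function $v$. If $f$ is continuous and $4\mu\{f\ne0\}\le v_{\gamma}(R)$, then
\[
\|f\|_{L^{p}}\le C_{1}R\,\|g\|_{L^{p}}.
\]
In particular, if $v$ is as in Lemma~\ref{lem:reg}(ii), there is $C$ such that
\begin{equation}
\|f\|_{L^{p}}\le\exp\bigl(C\sqrt{\log t}\bigr)\|g\|_{L^{p}}\qquad\text{whenever }t\ge2\text{ and }\mu\{f\ne0\}\le t.\label{eq:sqrtlog}
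\end{equation}
\end{corollary}

\begin{remark}
Theorem~\ref{thm:core} is not restricted to upper gradients. Suppose that a Dirichlet form $\mathcal E$, local or not, satisfies a weak Poincar\'e inequality with factor $r^{\theta}$ for its energy measures, and that \eqref{eq:lower} holds. With $p=2$, the theorem and Lemma~\ref{lem:reg}(i) give
\[
\|f\|_{L^{2}}^{2}\preceq\mu\{f\ne0\}^{\theta/Q}\,\mathcal E(f,f).
\]
Atoms are allowed, so weighted graphs are included.
\end{remark}

\section{Symmetrization inequalities and lower ball growth}\label{sec:symm}

We begin with an arbitrary growth function.

\begin{theorem}\label{thm:pointwise}
Let $\Omega$ support \eqref{P}, let $h_{\mu}\ge v$, and put
\[
\omega(t):=\inf\{R>0:v_{\gamma}(R)\ge4t\}.
\]
If $f\in\mathcal S$ and $\omega(t)<\infty$, then
\[
O(f,t)\le\Bigl(\frac1t\int_{0}^{t}\bigl(f^{*}(s)-f^{*}(t)\bigr)^{p}\,ds\Bigr)^{1/p}\le C_{1}\omega(t)\,(g^{p})^{**}(t)^{1/p}.
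\]
\end{theorem}

\begin{proof}
The first estimate is H\"older's inequality. Let $u=(|f|-f^{*}(t))_{+}$. Then $\mu\{u\ne0\}\le t$, and $g\chi_{\{u\ne0\}}$ is an upper gradient of $u$ by \eqref{eq:trunc}. For every $R>\omega(t)$, Corollary~\ref{cor:FK} gives
\[
\int_{0}^{t}\bigl(f^{*}(s)-f^{*}(t)\bigr)^{p}\,ds=\int_{\Omega}u^{p}\,d\mu\le(C_{1}R)^{p}\int_{0}^{t}g^{*}(s)^{p}\,ds.\qedhere
\]
\end{proof}

For admissible growth there is an equivalence. In its proof, and again in Section~\ref{sec:embeddings}, we use the following truncations of $f\in\mathcal S$. For $k\in\mathbb Z$, let
\[
a_{k}=f^{*}(2^{k}),\qquad d_{k}=a_{k}-a_{k+1},\qquad u_{k}=\min\{(|f|-a_{k+1})_{+},d_{k}\},
\]
and let $G_{k}=\{a_{k+1}<|f|<a_{k}\}$. The sets $G_{k}$ are disjoint, $g\chi_{G_{k}}$ is an upper gradient of $u_{k}$, and $\sum_{k}u_{k}\le|f|$. Moreover,
\begin{equation}
\mu(G_{k})\le\mu\{u_{k}\ne0\}\le2^{k+1},\qquad\int_{\Omega}u_{k}^{p}\,d\mu\ge2^{k}d_{k}^{p}.\label{eq:uk}
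\end{equation}
To see the last inequality, note that $2^{k}<\mu\{|f|>\lambda\}\le2^{k+1}$ for $a_{k+1}<\lambda<a_{k}$, and let $\lambda\uparrow a_{k}$.

\begin{theorem}\label{thm:equivalence}
Let $\Omega$ support \eqref{P}, and let $v$ be admissible. The following assertions are equivalent.
\begin{enumerate}
\item[(i)] $h_{\mu}(r)\succeq v(r)$ for $r>0$.
\item[(ii)] For every continuous $f$ with $0<\mu\{f\ne0\}<\infty$,
\[
\|f\|_{L^{p}}\preceq v^{-1}(\mu\{f\ne0\})\,\|g\|_{L^{p}}.
\]
\item[(iii)] For every $f\in\mathcal S$ and $t>0$,
\[
O(f,t)\preceq v^{-1}(t)\,(g^{p})^{**}(t)^{1/p}.
\]
\item[(iv)] For every $f\in\mathcal S$ and $t>0$,
\[
\int_{0}^{t}\Bigl[\Bigl(\frac{O(f,\cdot)}{v^{-1}(\cdot)}\Bigr)^{*}(s)\Bigr]^{p}ds\preceq\int_{0}^{t}g^{*}(s)^{p}\,ds.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (ii) follows from (i) by Lemma~\ref{lem:reg}(i), Corollary~\ref{cor:FK} and the doubling of $v^{-1}$. The proof of Theorem~\ref{thm:pointwise} shows that (ii) implies (iii).

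\medskip\noindent\textit{Proof that (ii) implies (iv).}
Let $\chi_{k}$ be the characteristic function of $[2^{k},2^{k+1})$, and define
\[
\xi:=\sum_{k}\Bigl(\frac{d_{k}}{v^{-1}(2^{k})}\Bigr)^{p}\chi_{k},\qquad T\psi:=\sum_{k}\Bigl(2^{-k}\int_{G_{k}}\psi\,d\mu\Bigr)\chi_{k}.
\]
Applying (ii) to $u_{k}$ and using \eqref{eq:uk}, we get $\xi\preceq T(g^{p})$. The operator $T$ has norm at most $1$ from $L^{1}(\mu)$ to $L^{1}(0,\infty)$, and at most $2$ between the $L^{\infty}$ spaces. Splitting $g^{p}$ at the level $g^{*}(t)^{p}$ gives
\begin{equation}
\int_{0}^{t}\xi^{*}(s)\,ds\preceq\int_{0}^{t}g^{*}(s)^{p}\,ds.\label{eq:xi}
\end{equation}

Let $2^{k}\le s<2^{k+1}$. For $0<\tau<s$, we have $f^{*}(\tau)-f^{*}(s)\le\sum_{i\le k}d_{i}\chi_{(0,2^{i+1})}(\tau)$. Averaging over $\tau$, we obtain
\[
O(f,s)\le2\sum_{j\ge0}2^{-j}d_{k-j}.
\]
By \eqref{eq:inverse} and Jensen's inequality,
\[
\Bigl(\frac{O(f,s)}{v^{-1}(s)}\Bigr)^{p}\preceq\Bigl(\sum_{j\ge0}2^{-j(1+1/Q)}\xi(2^{-j}s)^{1/p}\Bigr)^{p}\preceq\sum_{j\ge0}2^{-j(1+1/Q)}\xi(2^{-j}s).
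\]
Since $\int_{0}^{t}\xi^{*}(2^{-j}s)\,ds\le2^{j}\int_{0}^{t}\xi^{*}(s)\,ds$, assertion (iv) follows from subadditivity and \eqref{eq:xi}.

\medskip\noindent\textit{Proof that (iii) or (iv) implies (i).}
We follow the cutoff argument of \cite{M}. Let $f=(R-d(x,\cdot))_{+}$, $g=1$ and $m=\mu(B(x,R))$. Either assertion gives $O(f,s)\preceq v^{-1}(s)$ for almost every $s$; in (iv) one divides by $t$ and lets $t\to0$. As $f^{**}(0^{+})=R$ and $f^{**}(2m)\le R/2$, it follows from \eqref{eq:inverse} that
\begin{equation}
\frac R2\le\int_{0}^{2m}O(f,s)\,\frac{ds}s\preceq v^{-1}(2m).\label{eq:converse}
\end{equation}
Hence $m\succeq v(R)$.
\end{proof}

\begin{remark}
Let $Y$ be a rearrangement-invariant Banach function space on $(0,\infty)$, and let $\|\psi\|_{X}=\||\psi|^{p}\|_{Y}^{1/p}$. By the Hardy--Littlewood--P\'olya principle \cite{BS}, (iv) gives
\[
\|O(f,\cdot)/v^{-1}(\cdot)\|_{X}\preceq\|g^{*}\|_{X},
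\]
with no condition on the Boyd indices of $Y$. For instance, let $v(r)=r^{Q}$, $p=Q>1$ and $Y=L^{1}$. Then $\int_{0}^{\infty}O(f,s)^{Q}\,ds/s\preceq\|g\|_{L^{Q}}^{Q}$, which is the limiting embedding into the space $L(\infty,Q)$ of \cite{BMR}. By H\"older's inequality it contains the Trudinger estimate
\[
f^{**}(t)-f^{**}(t')\preceq\bigl(\log(t'/t)\bigr)^{1-1/Q}\|g\|_{L^{Q}},\qquad0<t<t'.
\]
\end{remark}

\section{Sobolev embeddings and geometric consequences}\label{sec:embeddings}

We treat the global and the local inequalities together. When $R_{0}=\infty$, all radii are allowed and the terms containing $R_{0}^{-1}$ are omitted.

\begin{theorem}\label{thm:sobolev}
Let $1\le p<Q$ and $0<R_{0}\le\infty$, and let $\Omega$ support \eqref{P} for radii $r\le R_{0}$. The following assertions are equivalent.
\begin{enumerate}
\item[(i)] $h_{\mu}(r)\succeq r^{Q}$ for $0<r\le R_{0}$.
\item[(ii)] For every $f\in\mathcal S$ with $f^{*}(\infty)=0$,
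\[
\|f\|_{L^{p^{*},p}}\preceq\|g\|_{L^{p}}+R_{0}^{-1}\|f\|_{L^{p}}.
\]
\item[(iii)] The same inequality holds with $L^{p^{*}}$ in place of $L^{p^{*},p}$.
\end{enumerate}
More precisely, if $\mu(B(x,r))\ge br^{Q}$ for $x\in\{f\ne0\}$ and $r\le R_{0}$, then the inequalities in (ii) and (iii) hold for $f$ with constant $C(p,Q,\sigma,C_{P})\,b^{-1/Q}$.
\end{theorem}

\begin{proof}
We prove the last statement first. Let $u$ be a bounded continuous function with upper gradient $g_{u}$, such that $\{u\ne0\}\subset\{f\ne0\}$ and $0<\mu\{u\ne0\}\le t$. Set
\[
R:=e^{Q/(4\gamma)}(4t/b)^{1/Q}.
\]
Suppose that $R\le R_{0}$. As in Lemma~\ref{lem:reg}(i), we have $br^{Q}\exp(\gamma\log^{2}(R/r))\ge4t$ for $r\le R$. Thus Theorem~\ref{thm:core} gives $\|u\|_{L^{p}}\le C_{1}R\|g_{u}\|_{L^{p}}$. If $R>R_{0}$, then trivially $\|u\|_{L^{p}}\le RR_{0}^{-1}\|u\|_{L^{p}}$. In both cases,
\begin{equation}
\|u\|_{L^{p}}\preceq(t/b)^{1/Q}\bigl(\|g_{u}\|_{L^{p}}+R_{0}^{-1}\|u\|_{L^{p}}\bigr).\label{eq:FKlocal}
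\end{equation}
We apply this to the functions $u_{k}$ and add the $p$th powers. By \eqref{eq:uk} and $\sum_{k}u_{k}^{p}\le|f|^{p}$,
\[
\sum_{k}\bigl(2^{k/p^{*}}d_{k}\bigr)^{p}\preceq b^{-p/Q}\bigl(\|g\|_{L^{p}}^{p}+R_{0}^{-p}\|f\|_{L^{p}}^{p}\bigr).
\]
Since $f^{*}(\infty)=0$,
\[
2^{k/p^{*}}a_{k}=\sum_{j\ge0}2^{-j/p^{*}}\,2^{(k+j)/p^{*}}d_{k+j}.
\]
Minkowski's inequality now yields
\[
\|f\|_{L^{p^{*},p}}^{p}\preceq\sum_{k}\bigl(2^{k/p^{*}}a_{k}\bigr)^{p}\preceq\sum_{k}\bigl(2^{k/p^{*}}d_{k}\bigr)^{p}.
\]
As $L^{p^{*},p}\hookrightarrow L^{p^{*}}$, this proves the last statement and the implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii).

Assume (iii), with constant $C$. If $u$ is bounded and continuous and $\mu\{u\ne0\}\le t$, H\"older's inequality gives
\[
\|u\|_{L^{p}}\le Ct^{1/Q}\bigl(\|g_{u}\|_{L^{p}}+R_{0}^{-1}\|u\|_{L^{p}}\bigr).
\]
The last term can be absorbed if $t\le t_{0}:=(R_{0}/(2C))^{Q}$. Let $R\le R_{0}$, $f=(R-d(x,\cdot))_{+}$ and $m=\mu(B(x,R))$. The proof of Theorem~\ref{thm:pointwise} gives $O(f,t)\preceq t^{1/Q}$ for $t\le t_{0}$. If $2m\le t_{0}$, we obtain $R\preceq m^{1/Q}$ as in \eqref{eq:converse}. Otherwise $m>t_{0}/2\succeq R^{Q}$.
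\end{proof}

Observe that the implication (iii)$\Rightarrow$(i) does not use \eqref{P}, and involves only boundedly supported Lipschitz functions.

The next inequality is a non-doubling form of \cite[Theorem~5.1]{HK}. Its counterpart for Haj\l asz gradients can be found in \cite[Section~2]{AGH}.

\begin{corollary}
Let $1\le p<Q$ and $B_{0}=B(x_{0},r_{0})$. Assume \eqref{P} for radii $r\le2r_{0}$, and suppose that $\mu(B(x,r))\ge br^{Q}$ for $x\in2B_{0}$ and $r\le r_{0}$. Then every continuous $f$ satisfies
\[
\inf_{c\in\mathbb R}\|f-c\|_{L^{p^{*}}(B_{0})}\le C(p,Q,\sigma,C_{P})\,b^{-1/Q}\|g\|_{L^{p}(2\sigma B_{0})}.
\]
\end{corollary}

\begin{proof}
Let $\eta=\min\{1,(2-d(x_{0},\cdot)/r_{0})_{+}\}$. By the product rule and \eqref{eq:trunc}, the function $(g+r_{0}^{-1}|f-c|)\chi_{2B_{0}}$ is an upper gradient of $\eta|f-c|$. Theorem~\ref{thm:sobolev}, with $R_{0}=r_{0}$, gives
\[
\|f-c\|_{L^{p^{*}}(B_{0})}\preceq b^{-1/Q}\bigl(\|g\|_{L^{p}(2B_{0})}+r_{0}^{-1}\|f-c\|_{L^{p}(2B_{0})}\bigr).
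\]
Take the infimum over $c$ and use \eqref{P} on $2B_{0}$.
\end{proof}

\begin{corollary}
Let $\Omega$ be a complete connected Riemannian manifold, with its volume $\mu$ and heat kernel $p_{t}$.
\begin{enumerate}
\item[(i)] If $(P_{1})$ holds and $Q>1$, then $h_{\mu}(r)\succeq r^{Q}$ for $r>0$ if and only if
\[
\mu(U)^{1-1/Q}\preceq\operatorname{area}(\partial U)
\]
for all bounded open sets $U$ with smooth boundary.
\item[(ii)] If $(P_{2})$ holds and $Q>2$, then $h_{\mu}(r)\succeq r^{Q}$ for $r>0$ if and only if
\[
\sup_{x,y}p_{t}(x,y)\preceq t^{-Q/2},\qquad t>0.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The two inequalities are equivalent to \eqref{eq:sobolev} for compactly supported Lipschitz functions, with $p=1$ and $p=2$, respectively. These are the theorems of Federer--Fleming and Maz'ya, and of Varopoulos \cite{Va}; see \cite{SC2}. Apply Theorem~\ref{thm:sobolev} with $R_{0}=\infty$.
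\end{proof}

\begin{corollary}
Let $\Omega$ be a $CD(K,\infty)$ space in the sense of Sturm whose measure has full support, and let $1\le p<Q$. Then $h_{\mu}(r)\succeq r^{Q}$ for $0<r\le1$ if and only if
\[
\|f\|_{L^{p^{*}}}\preceq\|g\|_{L^{p}}+\|f\|_{L^{p}}
\]
for all continuous $f\in L^{p}$. If $K\ge0$, then $h_{\mu}(r)\succeq r^{Q}$ for all $r>0$ if and only if \eqref{eq:sobolev} holds for these functions.
\end{corollary}

\begin{proof}
Rajala \cite[Theorem~1.2]{Ra} proved that, with $K^{-}=\max\{-K,0\}$,
\[
\int_{B(x,r)}\Bigl|f-\fint_{B(x,r)}f\,d\mu\Bigr|\,d\mu\le8re^{K^{-}r^{2}/3}\int_{B(x,2r)}g\,d\mu.
\]
Thus $(P_{1})$ holds for $r\le1$, and for all $r$ if $K\ge0$. Theorem~\ref{thm:sobolev} gives the case $p=1$. For $p>1$ we may assume, by truncation, that $f$ is bounded and $\mu\{f\ne0\}<\infty$. We then apply the case $p=1$ to $|f|^{\alpha}$, where $\alpha=p(Q-1)/(Q-p)$, and use H\"older's inequality. The converse implications follow from the observation after Theorem~\ref{thm:sobolev}.
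\end{proof}

\section{Non-doubling examples and sharpness}\label{sec:sharp}

Both examples are weighted metric graphs. The edges are intervals, $d$ is the path metric, and $d\mu=w\,ds$, where $ds$ is length and the weight $w$ is constant on each edge. The resulting spaces are proper and geodesic. We write $|E|$ for the length of a set $E$. If a path $\zeta$ of length $\ell$ joins $x$ to $y$, then
\begin{equation}
|f(x)-f(y)|^{p}\le\ell^{p-1}\int_{\zeta}g^{p}\,ds.\label{eq:path}
\end{equation}

\subsection{The exponent in the Poincar\'e inequality}

\begin{theorem}\label{thm:tree}
Let $1<p<Q$. There is a weighted metric tree with the following properties.
\begin{enumerate}
\item[(i)] $h_{\mu}(r)\succeq r^{Q}$ for $r>0$.
\item[(ii)] The $(q,p)$-Poincar\'e inequality \eqref{eq:qp} holds with $\sigma=1$ for every $1\le q<p$.
\item[(iii)] There are compactly supported Lipschitz functions $f_{k}$, with upper gradients $g_{k}$, such that for every $\tilde p>p$,
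\[
\frac{\|f_{k}\|_{L^{\tilde p}}}{\|f_{k}\|_{L^{p}}+\|g_{k}\|_{L^{p}}}\longrightarrow\infty.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Fix an integer $n\ge2$ with $n^{1-p/Q}>2^{p-1}$. For $k\ge1$, put
\[
\ell_{k}=(kn^{k})^{-1/Q},\qquad\varepsilon_{k}=2^{-k}\ell_{k},\qquad w_{k}=\ell_{k}^{Q-1},\qquad W_{k}=2^{k^{2}}.
\]
The \emph{trunk} is the half-line $[1,\infty)$, with weight $W_{k}$ on $[k,k+1)$. At the point $k$ we attach the root of a tree $T_{k}$ with constant weight $w_{k}\le1$ and generations $0,\dots,k$. Generation $0$ is a single edge. Each edge of generation $i<k$ has $n$ children, and the edges of generation $i$ have length $2^{i}\varepsilon_{k}$.

Write $\delta(y)$ for the distance from $y\in T_{k}$ to the root. Generation $i$ begins at $\delta=(2^{i}-1)\varepsilon_{k}$, and $\delta<2\ell_{k}$ on $T_{k}$. The tree $T_{k}$ has at most $2n^{k}$ edges. Its last generation has measure $1/k$, and $\mu(T_{k})\le2/k$.

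\medskip\noindent\textit{Proof of (i).}
If $x\in T_{k}$ and $r\le4\ell_{k}$, then $B(x,r)$ contains an arc of length $r$ on which the weight is at least $w_{k}\succeq r^{Q-1}$. Any other ball contains an interval $[y,y+r/2)$ of the trunk, and the weight at $y+\tau$ is $\succeq\tau^{Q-1}$. In both cases $\mu(B(x,r))\succeq r^{Q}$.

\medskip\noindent\textit{Proof of (ii).}
Let $B=B(x,r)$ and $G=(\fint_{B}g^{p}\,d\mu)^{1/p}$. Among the indices $k$ for which $B$ meets $T_{k}$, call $k$ \emph{shallow} if $r\le d(x,k)+\varepsilon_{k}$, and \emph{deep} otherwise. We claim that
\begin{equation}
|B\cap T_{k}|\le8nr\qquad\text{if }k\text{ is shallow}.\label{eq:shallow}
\end{equation}

If $x\notin T_{k}$, then $B\cap T_{k}$ lies in the first edge, and the claim is clear. Let $x\in T_{k}$, and consider the chain of edges leading from the root to an edge containing $x$. Suppose that $y\in B\cap T_{k}$ is not on this chain. The arc from $y$ to the root enters the chain at a vertex $y'$ where some generation $i\ge1$ begins, and
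\[
d(y',y)<r-d(x,y')\le\delta(x)+\varepsilon_{k}-d(x,y')\le\delta(y')+\varepsilon_{k}=2^{i}\varepsilon_{k}.
\]
Thus $y$ lies on a child of an edge of the chain. Consequently, $B\cap T_{k}$ is covered by at most $n$ edges of each generation. The generations with $2^{i}\varepsilon_{k}\le2r$ contribute length at most $4nr$. Since $\delta$ varies by at most $2r$ on $B\cap T_{k}$, the ball meets at most two other generations, each in length at most $2nr$. This proves \eqref{eq:shallow}.

If $B$ misses the trunk, it is contained in some $T_{k}$ with $k$ shallow. Then \eqref{eq:path} and \eqref{eq:shallow} give $\fint_{B}|f-f(x)|^{p}\,d\mu\preceq(rG)^{p}$, as required.

Otherwise, $B$ contains the root of each $T_{k}$ that it meets. Let $c$ be the value of $f$ at the right endpoint of the part of the trunk in $B$. Define $\varphi=f$ on the trunk and $\varphi=f(k)$ on $T_{k}$. The weight of the trunk is nondecreasing and $\mu(B\cap T_{k})\le4rn^{k}$, so \eqref{eq:path} gives
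\[
\fint_{B}|\varphi-c|^{p}\,d\mu\le(2r)^{p-1}G^{p}\Bigl(2r+\sum_{k}\frac{4rn^{k}}{W_{k}}\Bigr)\preceq(rG)^{p}.
\]
By \eqref{eq:path} and \eqref{eq:shallow},
\[
\frac1{\mu(B)}\sum_{k\text{ shallow}}\int_{B\cap T_{k}}|f-\varphi|^{p}\,d\mu\le8nr(2r)^{p-1}G^{p}.
\]
If $k$ is deep, then $r>\varepsilon_{k}$ and $[k,k+\varepsilon_{k}]\subset B$, so that $\mu(B)\ge\varepsilon_{k}W_{k}$. On $B\cap T_{k}$, \eqref{eq:path} gives $|f-\varphi|^{p}\le(2rG)^{p}\mu(B)/(\varepsilon_{k}w_{k})$. Since $\mu(T_{k})\le2$ and $q<p$,
\[
\frac1{\mu(B)}\sum_{k\text{ deep}}\int_{B\cap T_{k}}|f-\varphi|^{q}\,d\mu\le2(2rG)^{q}\sum_{k}\varepsilon_{k}^{-1}w_{k}^{-q/p}W_{k}^{q/p-1}.
\]
The last series converges, because $\varepsilon_{k}^{-1}$ and $w_{k}^{-1}$ grow at most exponentially. These three estimates and H\"older's inequality prove (ii).

\medskip\noindent\textit{Proof of (iii).}
Let $f_{k}=\min\{1,\delta/\varepsilon_{k}\}$ on $T_{k}$ and $f_{k}=0$ elsewhere. Let $g_{k}$ be $\varepsilon_{k}^{-1}$ on the first edge of $T_{k}$ and zero elsewhere. Then $\|f_{k}\|_{L^{\tilde p}}\ge k^{-1/\tilde p}$ and $\|f_{k}\|_{L^{p}}\le(2/k)^{1/p}$, while
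\[
\|g_{k}\|_{L^{p}}^{p}=w_{k}\varepsilon_{k}^{1-p}\le\bigl(2^{p-1}n^{-(1-p/Q)}\bigr)^{k}
\]
tends to zero exponentially.
\end{proof}

\subsection{Superpolynomial lower growth}

In the next example, a set with small boundary lies at unit distance from a part of the space with arbitrarily large measure. Rapid branching allows the Poincar\'e inequality to hold nevertheless.

\begin{theorem}\label{thm:laakso}
Let $v$ be any growth function with $v(r)\le r$ for $r\le2$. There is a weighted metric graph with the following properties.
\begin{enumerate}
\item[(i)] $h_{\mu}\ge v$.
\item[(ii)] For every $p\ge1$, \eqref{P} holds with $\sigma=520$ and with $C_{P}$ depending only on $p$.
\item[(iii)] For every $k\ge2$ there is a compactly supported Lipschitz function $f_{k}$, with upper gradient $g_{k}$, such that
\[
0<\mu\{f_{k}\ne0\}\le2^{k^{2}+2k},\qquad\|f_{k}\|_{L^{p}}^{p}\ge2^{k}\|g_{k}\|_{L^{p}}^{p}.
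\]
\end{enumerate}
\end{theorem}

\begin{proof}
Say that an integer has \emph{level} $j$ if it is an odd multiple of $2^{j}$. For $k\ge2$, let
\[
I_{k}=[2^{k},2^{k+1}],\qquad J_{k}=[2^{k}+2^{k-2},2^{k+1}-2^{k-2}].
\]
Let $S_{k}$ be the set of words $a=(a_{0},\dots,a_{k-1})$ with letters in $\{1,\dots,2^{k}\}$. It has $N_{k}=2^{k^{2}}$ elements.

The graph $H_{k}$ is obtained from the \emph{strands} $I_{k}\times\{a\}$, $a\in S_{k}$, by the following identifications. Above an interior integer of level $j$, we identify points whose words differ only in the letter $a_{j}$. Above each endpoint of $I_{k}$, we identify all points. The edges are the unit segments of the strands between consecutive integers. They have weight $M_{k}$, where $(M_{k})$ is nondecreasing and
\[
M_{k}\ge\max\{2^{k},v(2^{k+1})\}.
\]
Gluing consecutive graphs $H_{k}$ at their common endpoints gives a graph $H$ lying above $[4,\infty)$.

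Let $L_{k}$ be a separate copy of the part of $H_{k}$ above $J_{k}$, with weight $2^{k}$. Join the midpoint of each edge of $L_{k}$ to the midpoint of the corresponding edge of $H_{k}$ by a \emph{rung} of length and weight $1$. The two edges and the rung form a \emph{cell}. The space $\Omega$ consists of $H$, the graphs $L_{k}$ and the rungs.

Let $\Pi:\Omega\to H$ be the retraction that collapses the rungs and sends each $L_{k}$ to its original. Let $\pi:\Omega\to[4,\infty)$ be $\Pi$ followed by the projection to the half-line. Both maps are $1$-Lipschitz, and $d(x,\Pi x)\le1$.

\medskip\noindent\textit{Proof of (i).}
All weights are at least $1$, so $\mu(B(x,r))\ge r$. This suffices for $r\le2$. If $r>2$, go from $x$ to $\Pi x$ and then to the right in $H$. We see that $B(x,r)$ contains an arc of $H$ above $[\tau,\tau+1)$, where $\tau=\pi(x)+r-2\ge r$. If $2^{k}\le\tau<2^{k+1}$, this arc has measure at least $M_{k}\ge v(r)$.

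\medskip\noindent\textit{Proof of (ii).}
All implicit constants below depend only on $p$. Let $I\subset[4,\infty)$ be a nondegenerate compact interval with integer endpoints, and let $\Lambda(I)$ be the set of levels of the integers in $I$. A \emph{box} over $I$ is a component of $H\cap\pi^{-1}(I)$, or of $L_{k}\cap\pi^{-1}(I)$ if $I\subset J_{k}$. We first show that every box $D$ over $I$ has diameter at most $3|I|$, and that for some $c\in\mathbb R$,
\begin{equation}
\int_{D}|f-c|^{p}\,d\mu\le(3|I|)^{p}\int_{D}g^{p}\,d\mu.\label{eq:box}
\end{equation}

Suppose that $I$ lies in the interior of some $I_{k}$. Then $D$ is formed by the strands over $I$ whose letters $a_{j}$, $j\notin\Lambda(I)$, have prescribed values. Join $(t,a)$ to $(t',a')$ as follows. Go along the strand $a$ to the left end of $I$. Cross $I$, changing $a_{j}$ to $a_{j}'$ at the first integer of level $j$. Then return along the strand $a'$. If $a$ and $a'$ are independent and uniformly distributed among the strands of $D$, the strand used above a given point, in each of the three stages, is again uniformly distributed. Averaging \eqref{eq:path}, we get
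\[
\fint_{D}\fint_{D}|f(y)-f(y')|^{p}\,d\mu(y)\,d\mu(y')\le(3|I|)^{p}\fint_{D}g^{p}\,d\mu.
\]
Thus \eqref{eq:box} holds with $c=f_{D}:=\fint_{D}f\,d\mu$.

Suppose instead that $I$ contains a power of $2$, and let $z$ be the point of $H$ above the largest one. Then $D=H\cap\pi^{-1}(I)$. Join each point of $D$ to $z$ by a monotone path, which starts on the strand of that point and uses a uniformly chosen strand in each further graph $H_{k}$. The total weight $N_{k}M_{k}$ of the strands does not decrease along these paths. Averaging \eqref{eq:path} gives \eqref{eq:box} with $c=f(z)$. The paths just described also prove the diameter bound.

Now fix $B=B(x,r)$. If $r\le1/4$, then $B$ contains at most one vertex, counting the ends of the rungs as vertices. Hence $B$ is a segment, or a union of segments issuing from one vertex. Each segment has constant weight and length at most $2r$, so \eqref{P} follows from \eqref{eq:path}.

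Let $r>1/4$. Let $I$ be the smallest interval with integer endpoints containing $[\pi(x)-r,\pi(x)+r]\cap[4,\infty)$, and let
\[
I'=\{t\ge4:\operatorname{dist}(t,I)\le8|I|\}.
\]
Then $1\le|I|\le10r$ and $|I'|\le170r$. Let $C\subset C'$ be the boxes of $H$ over $I$ and $I'$ that contain $\Pi x$, and put $U=\Pi^{-1}(C')$. Since $B$ is connected and $2+3|I'|<520r$,
\[
B\subset\Pi^{-1}(C)\subset U\subset B(x,520r).
\]
Set $E=r^{p}\int_{U}g^{p}\,d\mu$, and take $c$ from \eqref{eq:box} for $C'$. Thus
\begin{equation}
\int_{C'}|f-c|^{p}\,d\mu\preceq E.\label{eq:heavy}
\end{equation}
If $P$ is a cell and $e$ is its edge in $H$, then \eqref{eq:path} gives
\begin{equation}
\int_{P}|f-c|^{p}\,ds\preceq\int_{e}|f-c|^{p}\,ds+\int_{P}g^{p}\,ds.\label{eq:cell}
\end{equation}
Up to finitely many points, $U$ is the union of $C'$ and a family of cells. Summing \eqref{eq:cell} over these cells, and recalling that $r>1/4$, we obtain
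\begin{equation}
\int_{U}|f-c|^{p}\,ds\preceq E.\label{eq:unweighted}
\end{equation}
Estimates \eqref{eq:heavy} and \eqref{eq:unweighted} control $\int|f-c|^{p}\,d\mu$ over $B\cap H$ and over the rungs in $B$. It remains to consider the sets $B\cap L_{k}$.

For the indices with $2^{k}\le64|I|$, multiply \eqref{eq:cell} by $2^{k}$. Since $2^{k}\le M_{k}$ and $2^{k}\preceq r^{p}$,
\[
\int_{P\cap L_{k}}|f-c|^{p}\,d\mu\preceq\int_{e}|f-c|^{p}\,d\mu+r^{p}\int_{P}g^{p}\,d\mu.
\]
By \eqref{eq:heavy}, the sum over all these cells of $U$ is $\preceq E$.

Finally, suppose that $B$ meets $L_{k}$ and $2^{k}>64|I|$. Then $I$ meets $J_{k}$, and $I'$ lies in the interior of $I_{k}$. In particular, there is only one such $k$. The interval $J=I'\cap J_{k}$ has length at least $8|I|$. Choose $j$ with $|I|<2^{j}\le2|I|$. The interval $I$ contains at most one multiple of $2^{j}$, so one of $j,j+1$ does not belong to $\Lambda(I)$. Both belong to $\Lambda(J)$, because $|J|\ge2^{j+2}$. Hence there is
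\[
i\in\Lambda(J)\setminus\Lambda(I).
\]
The set $L_{k}\cap U$ is a disjoint union of boxes $D$ over $J$. On each of them the letter $a_{i}$ is uniformly distributed among its $2^{k}$ values, whereas it is constant on the edges of $C$. Since $B\subset\Pi^{-1}(C)$, it follows that $|B\cap D|\le2^{-k}|D|$. Using \eqref{eq:box} and Jensen's inequality, we get
\begin{align*}
\int_{B\cap D}|f-c|^{p}\,d\mu&\preceq\int_{D}|f-f_{D}|^{p}\,d\mu+2^{k}|B\cap D|\,|f_{D}-c|^{p}\\
&\preceq r^{p}\int_{D}g^{p}\,d\mu+\int_{D}|f-c|^{p}\,ds.
\end{align*}
By \eqref{eq:unweighted}, the sum over $D$ is $\preceq E$. Altogether, $\int_{B}|f-c|^{p}\,d\mu\preceq E$, which is \eqref{P}.

\medskip\noindent\textit{Proof of (iii).}
Let $f_{k}$ be $1$ on $L_{k}$, affine on the rungs attached to $L_{k}$, and zero elsewhere. Let $g_{k}$ be the characteristic function of these rungs. There are $n_{k}=2^{k-1}N_{k}$ of them, and $\mu(L_{k})=2^{k}n_{k}$. Therefore
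\[
\|g_{k}\|_{L^{p}}^{p}=n_{k},\qquad\|f_{k}\|_{L^{p}}^{p}\ge2^{k}n_{k},\qquad\mu\{f_{k}\ne0\}=(2^{k}+1)n_{k}\le2^{k^{2}+2k}.\qedhere
\]
\end{proof}

With $t_{k}=2^{k^{2}+2k}$, assertion (iii) gives
\[
\|f_{k}\|_{L^{p}}\ge\exp\bigl(c\sqrt{\log t_{k}}\bigr)\|g_{k}\|_{L^{p}},\qquad c=c(p)>0.
\]
Thus only the constant in \eqref{eq:sqrtlog} can be improved, however fast $v$ grows at infinity. Rescaling the example shows that Corollary~\ref{cor:FK} is sharp for each individual growth function.

\begin{corollary}\label{cor:sharp}
Fix $p\ge1$, and let $v$ be a continuous growth function such that $v(r)/r$ is nondecreasing. Let $\mathcal M$ be the class of metric measure spaces that satisfy $h_{\mu}\ge v$ and support \eqref{P} with the constants of Theorem~\ref{thm:laakso}.
\begin{enumerate}
\item[(i)] There are $\gamma',C>0$, depending only on $p$, with the following property. If $R>0$ and $t>Cv_{\gamma'}(R)$, then some space in $\mathcal M$ carries a Lipschitz function $f$, with upper gradient $g$, such that
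\[
0<\mu\{f\ne0\}\le t\qquad\text{and}\qquad\|f\|_{L^{p}}\ge R\,\|g\|_{L^{p}}.
\]
\item[(ii)] There is $K$ such that \eqref{eq:CSC} holds in every space of $\mathcal M$, for all continuous $f$ with $0<\mu\{f\ne0\}<\infty$, if and only if $v$ is doubling.
\end{enumerate}
\end{corollary}

\begin{proof}
Given $\rho>0$, apply Theorem~\ref{thm:laakso} to the function $2v(\rho r/2)/v(\rho)$, which is at most $r$ for $r\le2$. Multiply the distance by $\rho/2$ and the measure by $v(\rho)/2$. The Poincar\'e constants do not change, so the new space belongs to $\mathcal M$. In this space, with the rescaled upper gradients,
\begin{equation}
\mu\{f_{k}\ne0\}\le2^{k^{2}+2k}v(\rho),\qquad\|f_{k}\|_{L^{p}}\ge2^{k/p}\,\frac\rho2\,\|g_{k}\|_{L^{p}}.\label{eq:rescaled}
\end{equation}

For (i), let $\rho\le R$ and $k=\lceil p\log_{2}(2R/\rho)\rceil+1$. Then $2^{k/p}\rho/2\ge R$ and
\[
2^{k^{2}+2k}\le C\exp\bigl(\gamma'\log^{2}(R/\rho)\bigr),
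\]
with $\gamma'=4p^{2}/\log2$ and $C=2^{4(p+2)^{2}}$. It remains to choose $\rho$ so that $v(\rho)\exp(\gamma'\log^{2}(R/\rho))<t/C$.

For (ii), if $v$ is doubling, then Lemma~\ref{lem:reg}(i) and Corollary~\ref{cor:FK} give \eqref{eq:CSC}. Conversely, assume \eqref{eq:CSC} and fix $k\ge2$ with $2^{k/p}\ge4K$. By \eqref{eq:rescaled},
\[
2\rho\le v^{-1}\bigl(K2^{k^{2}+2k}v(\rho)\bigr),\qquad\rho>0.
\]
Hence $v(2\rho)\le K2^{k^{2}+2k}v(\rho)$.
\end{proof}

\begin{remark}
For $v(r)=r^{Q}$ one has $v_{\gamma}(R)=e^{-Q^{2}/(4\gamma)}R^{Q}$. Corollaries~\ref{cor:FK} and~\ref{cor:sharp} therefore show that the best constant in
\[
\|f\|_{L^{p}}\le C\mu\{f\ne0\}^{1/Q}\|g\|_{L^{p}}
\]
that is valid throughout $\mathcal M$ grows exponentially with $Q$.

The proof of Theorem~\ref{thm:laakso} uses the enlarged ball in \eqref{P} in an essential way. We do not know whether \eqref{eq:sqrtlog} remains optimal if one assumes $\sigma=1$, or the normalized inequality \eqref{eq:qp} with $q=p$.
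\end{remark}

\begin{thebibliography}{99}

\bibitem{AGH} R. Alvarado, P. G\'orka and P. Haj\l asz, \emph{Sobolev embedding for $M^{1,p}$ spaces is equivalent to a lower bound of the measure}, J. Funct. Anal. 279 (2020), 108628.

\bibitem{AH} R. Alvarado and P. Haj\l asz, \emph{A note on metric-measure spaces supporting Poincar\'e inequalities}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. 31 (2020), 15--23.

\bibitem{BMR} J. Bastero, M. Milman and F. J. Ruiz, \emph{A note on $L(\infty,q)$ spaces and Sobolev embeddings}, Indiana Univ. Math. J. 52 (2003), 1215--1230.

\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.

\bibitem{BK} J. Bj\"orn and A. Ka\l amajska, \emph{Poincar\'e inequalities and compact embeddings from Sobolev type spaces into weighted $L^{q}$ spaces on metric spaces}, arXiv:2011.11547.

\bibitem{Ca} G. Carron, \emph{In\'egalit\'es isop\'erim\'etriques de Faber--Krahn et cons\'equences}, S\'emin. Congr. 1, Soc. Math. France, 1996, 205--232.

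\bibitem{CSC} T. Coulhon and L. Saloff-Coste, \emph{Isop\'erim\'etrie pour les groupes et les vari\'et\'es}, Rev. Mat. Iberoamericana 9 (1993), 293--314.

\bibitem{Go} P. G\'orka, \emph{In metric-measure spaces Sobolev embedding is equivalent to a lower bound for the measure}, Potential Anal. 47 (2017), 13--19.

\bibitem{Gr} A. Grigor'yan, \emph{The heat equation on noncompact Riemannian manifolds}, Mat. Sb. 182 (1991), 55--87.

\bibitem{Gu} W. Gustin, \emph{Boxing inequalities}, J. Math. Mech. 9 (1960), 229--239.

\bibitem{Ha} P. Haj\l asz, \emph{Sobolev spaces on an arbitrary metric space}, Potential Anal. 5 (1996), 403--415.

\bibitem{HK} P. Haj\l asz and P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000), no. 688.

\bibitem{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam and J. T. Tyson, \emph{Sobolev Spaces on Metric Measure Spaces}, Cambridge University Press, 2015.

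\bibitem{KM} J. Kali\v{s} and M. Milman, \emph{Symmetrization and sharp Sobolev inequalities in metric spaces}, Rev. Mat. Complut. 22 (2009), 499--515.

\bibitem{La} T. J. Laakso, \emph{Ahlfors $Q$-regular spaces with arbitrary $Q>1$ admitting weak Poincar\'e inequality}, Geom. Funct. Anal. 10 (2000), 111--123.

\bibitem{M} J. Mart\'{\i}n, \emph{Oscillation inequalities, lower ball growth and Sobolev embeddings on metric measure spaces}, arXiv:2606.26051.

\bibitem{M2} J. Mart\'{\i}n, \emph{Poincar\'e inequalities, logarithmic growth and doubling}, arXiv:2610.16486.

\bibitem{MMP} J. Mart\'{\i}n, M. Milman and E. Pustylnik, \emph{Sobolev inequalities: symmetrization and self-improvement via truncation}, J. Funct. Anal. 252 (2007), 677--695.

\bibitem{OP} J. Orobitg and C. P\'erez, \emph{$A_{p}$ weights for nondoubling measures in $\mathbb R^{n}$ and applications}, Trans. Amer. Math. Soc. 354 (2002), 2013--2033.

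\bibitem{Ra} T. Rajala, \emph{Interpolated measures with bounded density in metric spaces satisfying the curvature-dimension conditions of Sturm}, J. Funct. Anal. 263 (2012), 896--924.

\bibitem{SC1} L. Saloff-Coste, \emph{A note on Poincar\'e, Sobolev, and Harnack inequalities}, Internat. Math. Res. Notices 1992, no. 2, 27--38.

\bibitem{SC2} L. Saloff-Coste, \emph{Aspects of Sobolev-Type Inequalities}, Cambridge University Press, 2002.

\bibitem{To} X. Tolsa, \emph{BMO, $H^{1}$, and Calder\'on--Zygmund operators for non doubling measures}, Math. Ann. 319 (2001), 89--149.

\bibitem{Va} N. Th. Varopoulos, \emph{Hardy--Littlewood theory for semigroups}, J. Funct. Anal. 63 (1985), 240--260.

\end{thebibliography}

\end{document}
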